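# Distal cell decompositions with few parameters and few cells for graphs of bounded twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybyszewski proved that in $t$-mixed free ordered graphs the edge relation has a distal cell decomposition with $O(t)$ parameters. We reduce the number of parameters to $O(\log^2 t)$, using only linearly many cells. We also show that $\Omega(\log t/\log\log t)$ parameters are necessary, so no absolute constant suffices. Finally, for every first-order formula with $d$ object variables we obtain decompositions with $O(n^d)$ cells and $\frac1r$-cuttings with $O(r^d)$ cells. The exponent $d$ is optimal.

## 1 Introduction

Twin-width, due to Bonnet, Kim, Thomassé and Watrigant [3], is closely tied to vertex orderings. Every graph of twin-width $w\ge1$ can be ordered so that its adjacency matrix is $t$-mixed free for some $t=O(w)$. Conversely, $t$-mixed free ordered graphs have bounded twin-width.

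Przybyszewski [10] proved that the edge relation of such ordered graphs is *distal*. This means that for every non-empty set $A$ of vertices, the graph can be covered by cells on which the neighborhood in $A$ is constant, each defined by one of finitely many formulas with $k$ parameters from $A$. Let $k(t)$ be the least $k$ that works for all finite $t$-mixed free ordered graphs. The main theorem of [10] gives $k(t)\le 8t$. Braunfeld and Laskowski [4] later showed by model-theoretic methods that every formula is distal in these classes, but gave no bounds. We know of no earlier improvement on the linear bound for $k(t)$.

**Polylogarithmically many parameters suffice.** Our main result is the following.

> **Theorem** (Informal version of Theorem 7). We have $k(t)=O(\log^2t)$, and the decomposition can be chosen to have $O_t(|A|)$ cells.

The main step shows that $n$ parameters, none of which can be replaced by the others, force a mixed minor of order $2^{\Omega(n)}$. We use compactness, so our formulas, unlike those of [10], are not explicit.

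**No absolute constant suffices.** The formulas may depend on $t$, so one could hope that $k(t)$ is bounded. We disprove this.

> **Theorem** (Informal version of Theorem 13). We have $k(t)=\Omega(\log t/\log\log t)$.

Hence $k(t)=(\log t)^{\Theta(1)}$. We do not determine the exact order of growth.

**Cutting lemma.** Through the distal cutting lemma of Chernikov, Galvin and Starchenko [5], the decomposition of [10] yields $\frac1r$-cuttings of size $O(r^{16w+16})$ for the edge relation in graphs of twin-width $w$. We obtain the optimal exponent, for all formulas.

> **Theorem** (Informal version of Theorem 5). In $t$-mixed free ordered graphs, every first-order formula $\varphi(\bar x;\bar y)$ has $\frac1r$-cuttings with $O(r^{|\bar x|})$ definable cells. It also has a distal cell decomposition with $O(n^{|\bar x|})$ cells over any $n$ parameter tuples.

This strengthens the bound $O(n^{|\bar x|})$ on the number of types due to Gajarský, Pilipczuk, Przybyszewski and Toruńczyk [8], whose case $|\bar x|=1$ we use. For comparison, induction on the dimension gives the exponent $2|\bar x|-1$ in weakly o-minimal structures [2].

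**Structure of the paper.** Section 2 fixes the notation. Section 3 proves the cutting lemma. Sections 4 and 5 prove the upper and the lower bound on $k(t)$. Section 6 lists what remains open.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and $t\ge2$ throughout.

### 2.1 Graph and matrix definitions and notations

An *ordered graph* $G=(V,E,<)$ is a graph with a linear order on its vertices. We regard $E(u,v)$ as $0$ or $1$. Formulas may use the order, and automorphisms preserve it. For sets, $X<Y$ means that all elements of $X$ precede all elements of $Y$. The *trace* of a vertex on a set $P$ is its neighborhood in $P$. Two vertices *agree* on $P$ if their traces on $P$ are equal.

A set $X$ is *mixed with* $Y$ if the matrix of $E$ on $X\times Y$ has two distinct rows and two distinct columns. This relation is symmetric, passes to supersets, and is witnessed by at most four vertices on each side. The graph is *$t$-mixed free* if there are no $X_1<\dots<X_t$ and $Y_1<\dots<Y_t$ with every $X_i$ mixed with every $Y_j$. This is a first-order condition, and for finite graphs it is the one used in [3, 10]. Let $\mathcal C_t$ be the class of finite $t$-mixed free ordered graphs.

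**Lemma 1.** *In a $t$-mixed free ordered graph, no $3t$ vertices have pairwise distinct traces on each of $t$ sets $P_1<\dots<P_t$.*

*Proof.* Split the vertices into $t$ consecutive triples. A $0,1$-matrix with three distinct rows also has two distinct columns, so every triple would be mixed with every $P_j$. ∎

### 2.2 Abstract cell decompositions

Fix a formula $\varphi(\bar x;\bar y)$. The *trace* of $s\in V^{|\bar y|}$ on $\Delta\subseteq V^{|\bar x|}$ is $\{\bar a\in\Delta:G\models\varphi(\bar a;s)\}$. The tuple $s$ *crosses* $\Delta$ if this trace is neither $\emptyset$ nor $\Delta$.

Let $\Psi(\bar x;\bar y_1,\dots,\bar y_k)$ be a finite set of formulas and let $S\subseteq V^{|\bar y|}$. A set is *$\Psi$-definable over $S$* if it equals $\psi(G;s_1,\dots,s_k)$ for some $\psi\in\Psi$ and $s_i\in S$. As in [5, 10], $\Psi$ *weakly defines a distal cell decomposition* for $\varphi$ in $\mathcal C_t$ if the following holds. For every $G\in\mathcal C_t$ and every non-empty $S$, the set $V^{|\bar x|}$ is covered by cells that are $\Psi$-definable over $S$ and crossed by no member of $S$. Thus $k(t)$ is the least possible $k$ for $\varphi=E$.

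The *$q$-type* of $x$ over a tuple $\bar b$ is the set of formulas of quantifier rank at most $q$ satisfied by $(x,\bar b)$. For fixed $q$ and $|\bar b|$ there are finitely many such types, each expressed by a single formula.

### 2.3 Theorems used in the proofs

**Theorem 2** ([8, Theorem 1.3]). *For every $t$ and every formula $\chi(x;\bar y)$ there is $c$ such that for every $G\in\mathcal C_t$ and non-empty $A\subseteq V$, there are at most $c|A|$ distinct sets $\{\bar a\in A^{|\bar y|}:G\models\chi(v;\bar a)\}$ with $v\in V$.*

The theorem is stated in [8] for graphs of bounded twin-width and, as noted there, holds for binary structures. The class $\mathcal C_t$ has bounded twin-width as a class of binary structures [10, Appendix A].

Let $\Phi$ be a finite set of functions of several vertices, each defined by one formula throughout $\mathcal C_t$. Write $\Phi(A)$ for the set of their values on tuples from $A$. Applying Theorem 2 to the formulas $x=f(\bar y)$ gives the following.

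**Corollary 3.** $|\Phi(A)|=O_{t,\Phi}(|A|)$ *for non-empty $A$.*

We also need a piercing theorem of Tardos and Kaiser, in the form proved by Alon.

**Theorem 4** ([1]). *Consider a finite family of non-empty sets, each a union of at most $d$ intervals of a line. If at most $\nu$ of them can be pairwise disjoint, then some set of at most $2d^2\nu$ points meets all of them.*

## 3 Cutting lemma with the optimal exponent

**Theorem 5.** *For every $t$ and every formula $\varphi(\bar x;\bar y)$ with $|\bar x|=d$ there are a constant $C$ and a finite set of formulas $\Psi$ with the following property. For every $G\in\mathcal C_t$, non-empty $S\subseteq V^{|\bar y|}$ and real $r\ge1$, the set $V^d$ can be partitioned into at most $Cr^d$ sets, each $\Psi$-definable over $S$ and crossed by at most $|S|/r$ members of $S$.*

*In particular, taking $r=|S|+1$, the set $\Psi$ weakly defines a distal cell decomposition with $O(|S|^d)$ cells.*

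A *box* is a product of $d$ non-empty intervals of $V$, called its *sides*. Its *support* is the union of those sides that have at least two vertices. The next lemma extends an idea of [10, Section 5]: an interval on which the parameters behave in many ways contains a vertex definable from them. A qualitative relative is [12, Lemma 2.9].

**Lemma 6.** *There are $N$ and $\Phi$, depending only on $t$ and $\varphi$, such that whenever $s_1,\dots,s_N\in A^{|\bar y|}$ have pairwise distinct traces on a box, the support of this box meets $\Phi(A)$. For $\varphi=E$ one can take $N=3t$.*

*Proof.* Given two parameter tuples and the $2d$ endpoints of a box, consider the lexicographically least point of the box at which their traces differ. Let $f_1,\dots,f_d$ be its coordinates, with the value $\min V$ if there is no such point. Let $c\ge1$ be the constant of Corollary 3 for these functions, and choose $N$ with $(\log N)^{1/d}\ge c(2d+1)$.

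Fix $s_1,\dots,s_N$, and let $\mathcal Q$ be the family of boxes on which they have pairwise distinct traces. In a box of $\mathcal Q$, the least points of difference separate all $N$ traces, so there are at least $\log N$ such points. Hence some coordinate takes at least $c(2d+1)$ values on them. These values lie in the support.

Suppose that $\nu$ boxes of $\mathcal Q$ have pairwise disjoint supports. Apply Corollary 3 to their endpoints together with the coordinates of the $s_i$. We get
$$\nu c(2d+1)\le c(N|\bar y|+2d\nu),$$
so $\nu\le N|\bar y|$. For $\varphi=E$ and $N=3t$, Lemma 1 gives $\nu<t$ instead.

By Theorem 4, some tuple of $2d^2N|\bar y|$ vertices meets the supports of all boxes in $\mathcal Q$. The lexicographically least such tuple is first-order definable from $s_1,\dots,s_N$. Let $\Phi$ consist of its coordinates. ∎

*Proof of Theorem 5.* Take $N$ and $\Phi$ from Lemma 6, and let $A$ be the set of coordinates of members of $S$. Split $V$ into *atoms*: the singletons of $\Phi(A)$ and the maximal intervals disjoint from $\Phi(A)$. From now on we consider only boxes whose sides are unions of atoms.

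The *coarse support* of such a box is the set of atoms lying in those sides that consist of more than one atom. A box is *heavy* if, whichever $N-1$ traces on it are chosen, more than $|S|/r$ members of $S$ have none of these traces.

Draw $\lceil2Nr\rceil$ members of $S$ uniformly and independently, and let $A'$ be the set of their coordinates. Consider a heavy box. Until $N$ traces on it have appeared, each draw shows a new trace with probability greater than $1/r$. By Markov's inequality, the sample has at least $N$ traces on the box with probability at least $1/2$. In that event the coarse support contains an atom $\{p\}$ with $p\in\Phi(A')$, by Lemma 6 and the inclusion $\Phi(A')\subseteq\Phi(A)$.

Therefore, if $\nu$ heavy boxes have pairwise disjoint coarse supports, then
$$\nu/2\le\mathbb E\,|\Phi(A')|=O(r).$$
Theorem 4, applied to the line of atoms, gives $O(r)$ atoms that meet the coarse supports of all heavy boxes. These atoms and the maximal intervals avoiding them partition $V$ into $O(r)$ intervals. None of the resulting $O(r^d)$ boxes is heavy.

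For each of these boxes, choose at most $N-1$ members of $S$ whose traces account for all but at most $|S|/r$ members. Split the box into at most $2^{N-1}$ cells according to the chosen traces. Only the exceptional members can cross a cell. Each cell is defined by at most $2d$ comparisons with vertices of $\Phi(A)$ and at most $N-1$ instances of $\varphi$ or $\neg\varphi$. So finitely many formulas suffice. ∎

The exponent is optimal even in edgeless graphs. Let $V=S=[n]$, let $r\le n$, and let $\varphi(\bar x;y)$ say that $x_i<y$ for an odd number of indices $i$. Put $h=\lfloor n/r\rfloor+1$. Two distinct increasing $d$-tuples of multiples of $h$ in $[n-h]$ are separated by at least $h>n/r$ values of $y$, so they lie in different cells. For large $r$ there are $\Omega(r^d)$ such tuples.

## 4 Abstract cell decomposition for the edge relation

**Theorem 7.** *In $\mathcal C_t$, the formula $E(x,y)$ admits a distal cell decomposition weakly definable by a finite set $\Psi(x;y_1,\dots,y_k)$ with $k=O(\log^2t)$. Over a set $A$, the decomposition has $O_t(|A|)$ cells.*

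We first study automorphisms of infinite graphs, and then return to finite graphs by compactness. In Sections 4.1 and 4.2, $G$ is an arbitrary $t$-mixed free ordered graph.

### 4.1 Hulls of orbits

For a group $L$ of automorphisms of $G$, the *$L$-hull* of a vertex is the convex hull of its orbit. It is $L$-invariant.

An orbit with more than one element has no maximum and no minimum. Hence, if $u,v$ lie in a hull $K$ with $|K|>1$, then $gu>v$ for some $g\in L$: move an orbit point below $u$ to an orbit point above $v$. It follows that the $L$-hulls partition $V$. It also follows that every finite $P\subseteq K$ has translates $g_1P<g_2P<\cdots$ inside $K$.

All initial and final segments below are non-empty.

**Lemma 8.** *Let $K$ be an $L$-hull.*

1. *Fewer than $t$ $L$-hulls are mixed with $K$.*
2. *If $K$ is mixed with every initial segment of a non-empty convex set $J$, then some $L$-hull mixed with $K$ contains an initial segment of $J$. The same holds for final segments.*

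*Proof.* The hull $K$ cannot be mixed with $t$ pairwise disjoint $L$-invariant convex sets. Otherwise some finite $P\subseteq K$ would be mixed with all of them, and so would its translates $g_1P<\dots<g_tP$. This proves (1).

For (2), it suffices to find a hull containing an initial segment of $J$. If there is none, then for every $v\in J$ some initial segment of $J$ lies below the hull of $v$. We can therefore choose finite sets $P_1>\dots>P_t$ in $J$, each mixed with $K$, such that no hull meets two of them. The convex hulls of the sets $LP_i$ contradict the first paragraph. ∎

Join two $L$-hulls if they are mixed with each other. A hull is *near* $K$ if its distance from $K$ in this graph is at most $2$. By Lemma 8, at most $t^2$ hulls are near $K$. A set *straddles* $J$ if it meets both $J$ and $V\setminus J$.

**Lemma 9.** *Let $K$ be an $L$-hull, and let $b$ be a vertex whose trace on $K$ is not $L$-invariant. Let $H$ be a group of automorphisms fixing $b$, and let $J$ be an $H$-hull containing $K$. Then some $L$-hull near $K$ straddles $J$.*

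*Proof.* Suppose not. Then every near hull that meets $J$ is contained in $J$. For any automorphism $f$ we have $E(fz,fc)=E(z,c)$, and therefore
$$E(z,c)\ne E(fz,c)\quad\Longrightarrow\quad\{z,fz\}\text{ is mixed with }\{c,fc\}.\tag{1}$$

Choose $y\in K$ and $g\in L$ with $E(y,b)\ne E(gy,b)$. Put $y_i=g^iy$ and $c_i=g^ib$ for $i\in\mathbb Z$. By (1), $\{y_i,y_{i+1}\}$ is mixed with $\{c_i,c_{i+1}\}$ for every $i$. In particular both sequences are strictly monotone, and the $L$-hull of $b$ is mixed with $K$.

*Step 1: for every $f\in L$, the vertices $b$ and $fb$ agree on some final segment and on some initial segment of $J$.*

If they disagree at $z$, then $E(f^{-1}z,b)\ne E(z,b)$. By (1), the $L$-hull of $z$ is mixed with that of $b$, so it is near $K$.

Suppose that such vertices $z$ are cofinal in $J$. Then a single near hull $K'$ contains a cofinal set of them. Since $K'\subseteq J$, they are cofinal in $K'$. As $f$ is an order automorphism of $K'$, (1) shows that $\{b,fb\}$ is mixed with every final segment of $K'$. Hence so is each of the $t$ pairs $\{f^{2i}b,f^{2i+1}b\}$, $i\in[t]$. We can now choose finite sets $P_1<\dots<P_t$ in $K'$, each mixed with all these pairs. This contradicts $t$-mixed freeness. Initial segments are treated symmetrically.

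*Step 2: $J$ is $L$-invariant.*

Let $J^-$ be any initial segment of $J$. Let $J^+$ be a final segment on which $c_0,\dots,c_{t-1}$ agree with $b$. Put $P=\{y_0,\dots,y_t\}$. Choose $u\in J^-$ below $P$, then $v\in J^+$ above $P$, and then $h\in H$ with $hu>v$. We have $hP\subseteq J^+$ and $h^{-1}P\subseteq J^-$. For $0\le i<t$ and $e\in\{0,1\}$,
$$E(y_e,h^{-1}c_i)=E(hy_e,c_i)=E(hy_e,b)=E(y_e,b).$$
So $h^{-1}c_i$ distinguishes $y$ from $gy$, and by (1) it lies in an $L$-hull mixed with $K$.

There are fewer than $t$ such hulls, and the sequence $h^{-1}c_i$ is monotone. Thus one of these hulls, say $K'$, contains two consecutive terms $h^{-1}c_i$ and $h^{-1}c_{i+1}$. This pair is mixed with $\{h^{-1}y_i,h^{-1}y_{i+1}\}\subseteq J^-$, so $K'$ is mixed with $J^-$.

There are finitely many candidates for $K'$, so one of them is mixed with every initial segment of $J$. By Lemma 8(2), some near hull contains an initial segment of $J$. Being contained in $J$, this hull is itself an initial segment. Symmetrically, some $L$-hull is a final segment of $J$. The convex hull of these two $L$-invariant sets is $J$, which completes the step.

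*Step 3: a contradiction.*

The vertices $c_i$ have pairwise distinct traces on $J$. Otherwise, by Step 2, $b$ agrees on $J$ with $c_p$ for some $p\ge1$. Then $E(y_i,c_j)=E(y_{i-j},b)$ depends only on $i-j$ modulo $p$. So every pair $\{y_{2pi},y_{2pi+1}\}$ is mixed with every pair $\{c_{2pj},c_{2pj+1}\}$, which is impossible.

The group $\Gamma$ generated by $H$ and $L$ preserves $J$. We claim:

> For every $c\in\Gamma b$ and $v\in J$, there are $3t$ vertices of $\Gamma b$ that agree with $c$ on $J_{\le v}$ and have pairwise distinct traces on $J_{>v}$.

Applying an element of $\Gamma$, we may assume $c=b$. By Step 1, the vertices $c_1,\dots,c_{3t}$ agree with $b$ on $J_{\le u}$ for some $u\in J$. Their images under any $h\in H$ with $hu>v$ are as required.

Now suppose that we have a list of $3t$ vertices of $\Gamma b$ with pairwise distinct traces on each of the finite sets $P_1<\dots<P_j$ in $J$. For $j=0$, take $3t$ copies of $b$. Choose $v\in J$ above all $P_i$. By the claim we can replace the vertices one at a time, keeping their traces on $J_{\le v}$, so that their traces on $J_{>v}$ become pairwise distinct. A finite set $P_{j+1}\subseteq J_{>v}$ witnesses this. After $t$ rounds we contradict Lemma 1. ∎

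### 4.2 Irredundant sets are small

Fix a vertex $x$. For $B\subseteq V$, let $G_B$ be the group of automorphisms fixing $B$ pointwise, and let $J_B$ be the $G_B$-hull of $x$. We say that $B$ *settles* a vertex $a$ if the trace of $a$ on $J_B$ is $G_B$-invariant. Every set settles its own elements, and it settles everything settled by its subsets. Call $B$ *irredundant* if no $b\in B$ is settled by $B\setminus\{b\}$.

**Lemma 10.** *Every finite irredundant set has size at most $n_t$, for some positive integer $n_t=O(\log t)$.*

*Proof.* Let $B=\{b_1,\dots,b_n\}$ be irredundant, with $n\ge2$. Put $L_l=G_{B\setminus\{b_l\}}$ and $K_l=J_{B\setminus\{b_l\}}$. All $K_l$ are convex and contain $x$, so there are $i\ne j$ such that $K_i\cup K_j$ contains all of them.

For $\{i,j\}\subseteq\sigma\subseteq[n]$, let $J(\sigma)=J_{\{b_l\,:\,l\notin\sigma\}}$. If $l\in\sigma$, then $J(\sigma)$ is convex and $L_l$-invariant, so no $L_l$-hull straddles it. In particular $J(\sigma)$ contains $K_i\cup K_j$, and thus every $K_l$. If $l\notin\sigma$, then Lemma 9 applies to $L_l$, $K_l$ and $b_l$. Hence
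$$l\notin\sigma\iff\text{some $L_l$-hull near $K_l$ straddles }J(\sigma).$$

Over all $l$ there are at most $t^2n$ such near hulls. They are bounded by at most $2t^2n$ cuts of the order, and any cut has one of at most $4t^2n+1$ positions relative to these. By the displayed equivalence, the positions of the two cuts bounding $J(\sigma)$ determine $\sigma$. Therefore
$$2^{n-2}\le(4t^2n+1)^2,$$
which gives $n=O(\log t)$. ∎

The next step is a sampling argument in the style of Clarkson [6] and Gärtner and Welzl [9].

**Lemma 11.** *Every finite non-empty set $A$ has a subset of size at most $2n_t(\log|A|+1)$ that settles all of $A$.*

*Proof.* It suffices to show that every finite set $Z$ has a subset of size at most $2n_t$ settling at least half of $Z$. We then apply this repeatedly to the elements not yet settled.

If $|Z|\le2n_t$, take $Z$ itself. Otherwise choose a uniformly random $D\subseteq Z$ of size $2n_t+1$ and a uniformly random $b\in D$. The elements $a\in D$ not settled by $D\setminus\{a\}$ form an irredundant set. So $D\setminus\{b\}$ settles $b$ with probability greater than $1/2$. Given $D\setminus\{b\}$, the vertex $b$ is uniform among the other elements of $Z$. Hence some value of $D\setminus\{b\}$ is as required. ∎

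### 4.3 Proof of Theorem 7

**Proposition 12.** *Let $M\ge1$ and $k=\lceil2n_t(\log M+1)\rceil$. There is $q$ with the following property. For every $G\in\mathcal C_t$, vertex $x$ and non-empty $A\subseteq V$ with $|A|\le M$, there is $\bar b\in A^k$ such that every $x'$ with the same $q$-type as $x$ over $\bar b$ satisfies:*

1. *$x$ and $x'$ have the same neighbors in $A$;*
2. *the vertices of $A$ have fewer than $3t$ traces on the closed interval between $x$ and $x'$.*

*Proof.* List $A$ as a tuple of length $M$, allowing repetitions. Conditions (1) and (2) are then first-order. Suppose that no $q$ works. By compactness there is a $t$-mixed free ordered graph, with $x$ and $A$, in which for every $\bar b\in A^k$ some $x'$ has the same complete type as $x$ over $\bar b$ and violates (1) or (2). Pass to an elementary extension in which any two finite tuples of the same type are conjugate under an automorphism.

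By Lemma 11, the set $B$ of entries of some $\bar b\in A^k$ settles all of $A$. The corresponding $x'$ equals $gx$ for some $g\in G_B$. Thus (1) holds, and the interval between $x$ and $x'$ lies in $J_B$.

So (2) fails, and $3t$ vertices of $A$ have distinct traces on a finite set $P\subseteq J_B$. Their traces on $J_B$ are $G_B$-invariant. Hence they also have distinct traces on each of $t$ translates $g_1P<\dots<g_tP$, contrary to Lemma 1. ∎

*Proof of Theorem 7.* Let $G\in\mathcal C_t$, and let $A\subseteq V$ be non-empty. From left to right, split $V$ into intervals $I_1<\dots<I_p$, each as long as possible subject to $A$ having fewer than $3t$ traces on it. For $j<p$, the set $A$ has at least $3t$ traces on $I_j^+=I_j\cup\{\min I_{j+1}\}$. By Lemma 6, each $I_j^+$ meets $\Phi(A)$. Therefore
$$p\le2|\Phi(A)|+1=O_t(|A|).$$

For each $j$, form $A_j\subseteq A$ from the following vertices, ignoring intervals that do not exist:

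- $3t$ vertices with distinct traces on $I_{j-1}^+$;
- $3t$ vertices with distinct traces on $I_{j+1}^+$;
- one representative of each trace of $A$ on $W_j=I_{j-1}\cup I_j\cup I_{j+1}$.

Then $|A_j|\le M:=27t^3+6t$. Take $k=O(\log^2t)$ and $q$ from Proposition 12.

For $x\in I_j$, apply the proposition to $A_j$, obtaining $\bar b$. Let the cell of $x$ consist of all $x'$ with the same $q$-type as $x$ over $\bar b$. By (2), the interval between $x$ and such an $x'$ contains neither $I_{j-1}^+$ nor $I_{j+1}^+$. Hence $x'\in W_j$. By (1) and the choice of representatives, $x$ and $x'$ have the same neighbors in all of $A$.

So no vertex of $A$ crosses the cell. Let $\Psi$ consist of the formulas expressing the $q$-types. Each $j$ contributes at most $M^k|\Psi|$ cells, so there are $O_t(|A|)$ cells in total. ∎

## 5 A lower bound on the number of parameters

**Theorem 13.** *For every $n\ge2$ there is $t=n^{O(n)}$ with $k(t)\ge n$. Consequently, $k(t)=\Omega(\log t/\log\log t)$.*

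We construct tree-like graphs with a vertex $x$ whose neighbors are $s_1,\dots,s_n$. For every $l$, some non-neighbor of $s_l$ will be indistinguishable from $x$ over the other $s_j$. The difficulty is to find a mixed free order that does not single out $x$.

Our order is inspired by the action of Dehn twists on the circle at infinity [11] and by the orders on trees of Dicks and Šunić [7]. We use no results from these papers.

### 5.1 An auxiliary linear order

Let $m=n+2$, and call the residues $0,1,\dots,n+1$ modulo $m$ *colors*. Let $F$ be the free product of $m$ groups of order two, with one generator for each color. Draw its Cayley tree in the plane so that the colors appear in increasing cyclic order around every vertex. The *ends* of the tree are the infinite reduced words. The drawing orders them cyclically, and left multiplication by $F$ preserves this cyclic order.

For non-empty $\sigma\subseteq[n]$, let $F_\sigma$ be the subgroup of words avoiding the colors in $\sigma$. A *$\sigma$-walk* is a sequence $(v_\theta)_{\theta\in\mathbb Z}$ in $F_\sigma$ such that, with $\bar\theta=\theta\bmod m$,
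$$v_{\theta+1}=\begin{cases}v_\theta&\text{if }\bar\theta\in\sigma,\\ v_\theta\bar\theta&\text{otherwise.}\end{cases}$$
It follows the boundary of one face of the subtree $F_\sigma$, which is a two-way infinite path.

For $\bar\theta\in\sigma$, the ends beginning with $v_\theta\bar\theta$ are said to have *height* $\theta$. All these ends together form a *$\sigma$-class*. It is an open arc along which the height is non-decreasing, and its endpoints are the two limits of the walk. Every end containing a color of $\sigma$ lies in exactly one $\sigma$-class. A class determines its walk up to shifting $\theta$ by a multiple of $m$. The endpoints of a $\sigma$-class avoid $\sigma$, so for $\tau\subseteq\sigma$ every $\tau$-class lies inside a $\sigma$-class.

For $i\in[n]$, let $\pi_i^-$ and $\pi_i^+$ send an end containing $i$ to the left and the right endpoint of its $\{i\}$-class, and fix all other ends. Let $\mathcal E_i^-$ and $\mathcal E_i^+$ be the sets of these endpoints. Their members avoid $i$ and eventually run cyclically through all other colors, downwards and upwards respectively. As $m-1\ge3$, the $2n$ sets $\mathcal E_i^\pm$ are pairwise disjoint.

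We need four properties.

**(A)** For $i\in\sigma$, the maps $\pi_i^\pm$ commute with $F_\sigma$. If $|\sigma|\ge2$, they map each $\sigma$-class into itself and are non-decreasing on it. Indeed, the endpoints of an $\{i\}$-class contain the other colors of $\sigma$.

**(B)** Given $\sigma$-walks $(v_\theta)$ and $(v'_\theta)$, the element $v'_0v_0^{-1}\in F_\sigma$ sends every $v_\theta$ to $v'_\theta$. In particular, some element of $F_\sigma$ shifts a given walk by $m$.

**(C)** Suppose that a $\sigma$-class contains an end avoiding a color $j\notin\sigma$. The vertices of its walk that avoid $j$ form the stretch between two consecutive edges of color $j$. So there is a unique choice of the walk for which all ends of the class avoiding $j$ have height in $(j,j+m)$. We call this choice *normalized at $j$*.

**(D)** Let $j\in\sigma$ and $|\sigma|\ge2$, and let $C$ be a $\sigma$-class with a chosen walk. For $a\in\mathbb Z$, let $C[a]$ be the $(\sigma\setminus\{j\})$-class whose walk agrees with that of $C$ for $j+am<\theta\le j+(a+1)m$. This walk leaves $F_\sigma$ at both ends of the range and never returns. Hence the classes $C[a]$ are distinct, and $C[a]<C[a+1]$. Every end of $C$ avoiding $j$ lies in one of them.

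Define the periodic ends
$$\xi_0=(1,2,\dots,n)^\infty,\qquad\xi_l=(l,n+1)^\infty\quad(l\in[n]).$$
They belong to no $\mathcal E_i^\pm$, and they lie in one $[n]$-class. From now on we work in this class, which is linearly ordered.

A *node* is a possibly empty sequence $\gamma=(i_1,e_1)\cdots(i_k,e_k)$ with colors $i_r\in[n]$, exponents $e_r\in\mathbb Z\setminus\{0\}$, and $i_r\ne i_{r+1}$. Put
$$\pi_\gamma=\pi_{i_1}^{\operatorname{sgn}e_1}\circ\dots\circ\pi_{i_k}^{\operatorname{sgn}e_k}.$$
If $p=0$ or $\gamma$ contains the color $p$, and $\gamma$ is non-empty, then $\pi_\gamma\xi_p\in\mathcal E_{i_1}^{\operatorname{sgn}e_1}$. In all other cases $\pi_\gamma\xi_p=\xi_p$.

**Lemma 14.** *The relation*
$$R=\{(\pi_\gamma\xi_0,\pi_\gamma\xi_l):l\in[n],\ \gamma\text{ a node containing the color }l\}$$
*is a union of at most $D=2n^2\,n!\,3^n$ strictly increasing partial maps.*

*Proof.* Fix $l$, the sign of $e_1$, and the list $j_1,\dots,j_s$ of the colors of $\gamma$ in order of first appearance. There are at most $2n^2\,n!$ choices. Put $j_{s+1}=0$ and $\sigma_r=\{j_1,\dots,j_r\}$. For $r<s$, let $\gamma_r$ be the suffix of $\gamma$ starting at the first occurrence of $j_{r+1}$. Let $\gamma_s$ be empty. Put
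$$\eta_r=\pi_{\gamma_r}\xi_0,\qquad\eta'_r=\pi_{\gamma_r}\xi_l.$$

Both ends avoid $j_{r+1}$ and contain a color of $\sigma_r$. To see this when $\eta'_r=\xi_l$, note that then $l\in\sigma_r$. Let $C_r$ and $C'_r$ be their $\sigma_r$-classes, normalized at $j_{r+1}$.

For $r\ge2$ we have $\eta_{r-1}=\pi_\delta\eta_r$ and $\eta'_{r-1}=\pi_\delta\eta'_r$, where the node $\delta$ has its colors in $\sigma_r$. By (A) and (D), applied with $j=j_r$, there are integers $a_r,a'_r$ with
$$C_{r-1}=C_r[a_r],\qquad C'_{r-1}=C'_r[a'_r].$$
The class $C_s$ is fixed by our choices, and $\pi_\gamma\xi_0$ is the prescribed endpoint of $C_1$. So $\pi_\gamma\xi_0$ is a strictly increasing function of $(a_s,\dots,a_2)$ in the lexicographic order. The same holds for $\pi_\gamma\xi_l$ and $(a'_s,\dots,a'_2)$.

It remains to prove $|a_r-a'_r|\le1$, because fixing all these differences then leaves a strictly increasing partial map. By (B), choose $f\in F_{\sigma_r}$ sending the walk of $C_r$ to that of $C'_r$, and $T\in F_{\sigma_r}$ shifting the latter walk by $m$. By (C), both $f\eta_r$ and $\eta'_r$ have height in $(j_{r+1},j_{r+1}+m)$. Hence
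$$T^{-1}f\eta_r<\eta'_r<Tf\eta_r.$$
Applying $\pi_\delta$ and using (A), we obtain
$$T^{-1}f\eta_{r-1}\le\eta'_{r-1}\le Tf\eta_{r-1}.$$
The outer terms lie in $C'_r[a_r-1]$ and $C'_r[a_r+1]$, as required. ∎

### 5.2 The graphs

A *tree* is a finite non-empty set $Z$ of nodes that is closed under prefixes. The graph $G_Z$ has two kinds of vertices:

- $(\gamma,0)$ for every $\gamma\in Z$;
- $(\gamma,l)$ for $l\in[n]$, whenever $\gamma\in Z$ is empty or has last color $l$.

For each $l\in[n]$, join $(\gamma,0)$ to $(\gamma',l)$, where $\gamma'$ is the longest prefix of $\gamma$ for which this is a vertex.

For $\gamma=(i_1,e_1)\cdots(i_k,e_k)$, the *address* of $(\gamma,p)$ is
$$(\zeta_0,e_1,\zeta_1,\dots,e_k,\zeta_k),\qquad\text{where }\zeta_k=\xi_p\text{ and }\zeta_{r-1}=\pi_{i_r}^{\operatorname{sgn}e_r}\zeta_r.$$
Each $\zeta_r$ tells whether the address ends there, and otherwise determines $i_{r+1}$. So no address is a prefix of another. We order the vertices lexicographically by their addresses.

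Consider an edge from $u=(\gamma,0)$ to $v=(\gamma',l)$, where $\gamma'$ has length $k'$. The letters of $\gamma$ after $\gamma'$ fix $\xi_l$. Therefore:

> $(\ast)$ The nodes of $u$ and $v$ share their first $k'$ letters, and $(\zeta_r(u),\zeta_r(v))\in R$ for all $r<k'$.

**Lemma 15.** *Every $G_Z$ is $t$-mixed free for $t=(2D+n)(8D+2n+2)=n^{O(n)}$.*

*Proof.* Group the vertices by the first $h$ entries of their addresses. This partitions $G_Z$ into intervals, the *parts of depth $h$*. A part is *open* if its addresses have more than $h$ entries. Every other part is a singleton.

We claim that the neighbors of an open part $P$ lie in at most $\Delta=2D+n$ parts of the same depth $h$. This is clear for $h=0$. For $h\ge1$, consider an edge $uv$ as in $(\ast)$ with an endpoint in $P$. If the part of $v$ is open, then the part of the other endpoint is determined by $P$ and by the last entry $\zeta_r$ among its first $h$ entries. By $(\ast)$ and Lemma 14 there are at most $2D$ possibilities. If the part of $v$ is not open, then $u\in P$, and $v$ is determined by $P$ and $l$. This proves the claim.

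Suppose that there are $t$ row intervals and $t$ column intervals with all pairs mixed. Each interval has at least two vertices, and each pair spans an edge. Let $h$ be the largest depth at which some part contains one of these intervals, say a row interval. This part is open, so at most $\Delta$ parts together meet all column intervals.

A part meets at most two column intervals that it does not contain. Hence some part $Q$ contains at least $t/\Delta-2=8D+2n$ column intervals. Repeating the argument from $Q$, we find a part $P$ containing at least $8D+2n$ row intervals. Both parts are open.

Consider the $(h+1)$-st address entries along an edge between $P$ and $Q$. If $h$ is odd, they are equal by $(\ast)$. If $h$ is even, they are related by $R\cup R^{-1}$, unless one of them is $\xi_l$ for some $l\in[n]$. This exception concerns at most $n$ vertices in each of $P$ and $Q$.

Keep every second row interval in $P$ and every second column interval in $Q$, and discard those containing an exceptional vertex. At least $4D$ remain on each side; keep exactly $4D$. By maximality of $h$, no part of depth $h+1$ meets two remaining intervals on the same side. So their sets of $(h+1)$-st entries are disjoint and increasingly ordered.

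We obtain a $4D\times4D$ grid in which every zone meets one of at most $2D$ increasing partial maps. An increasing map meets at most $8D-1$ zones. Since $2D(8D-1)<(4D)^2$, this is a contradiction. ∎

### 5.3 Proof of Theorem 13

Write $x=(\emptyset,0)$ and $s_l=(\emptyset,l)$. Then $x$ is adjacent to every $s_l$.

**Lemma 16.** *For every $q$ there is a tree $Z$ such that, for every $l\in[n]$, some non-neighbor of $s_l$ in $G_Z$ has the same $q$-type as $x$ over $(s_j)_{j\ne l}$.*

*Proof.* Fix $l$ for now.

*Branches and blocks.* Let $Y$ be a tree in which no node starts with the color $l$. Its *branch* is the ordered graph $G_Y-\{s_j:j\ne l\}$, with the neighborhoods of the deleted vertices marked, and with root $(\emptyset,0)$. The *block* of a vertex $(\delta,p)$ of the branch is the $\{l\}$-class containing $\pi_\delta\xi_p$.

For any tree $Z$, let $Z_0$ consist of its nodes that do not start with the color $l$. For $e\ne0$, let $Z_e=\{\delta:(l,e)\delta\in Z\}$. The graph $G_Z-\{s_j:j\ne l\}$ is the disjoint union of the branches of the non-empty $Z_e$.

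In $G_Z$, the address of a vertex of branch $e$ starts with the left endpoint of its block if $e<0$, with a point of its block if $e=0$, and with the right endpoint if $e>0$. Hence these vertices are ordered first by block, then by $e$, and then by the order of their branch. For $j\ne l$, the position of a vertex relative to $s_j$ depends only on its block.

Call two blocks *linked* if their right endpoints are related by $R\cup R^{-1}$. Each block is linked to at most $2D$ blocks. An edge within a branch joins linked blocks, because their right endpoints are $\pi_l^+\pi_\delta\xi_0$ and $\pi_l^+\pi_\delta\xi_j$, for some $\delta$ and $j$ such that the node $(l,1)\delta$ contains the color $j$.

Let $U$ be the set of blocks at distance at most $2^q$, in the graph of links, from the block containing $\xi_0$. It is finite and independent of $Z$. The *type* of a branch is the rank-$q$ theory of its restriction to the blocks in $U$. Here the language includes the marks, a predicate for each block in $U$, and a constant for the root. The set $\Sigma_l$ of types of all possible branches is finite.

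*Choice of $Z$.* Words over $\Sigma_l$, modulo rank-$q$ equivalence $\equiv_q$, form a finite aperiodic monoid $\mathcal M$. Let $z$ represent an idempotent in its minimal ideal. Then $z\mathcal Mz$ is a group, so it is trivial by aperiodicity. Thus $zuz\equiv_qz$ for every word $u$. Writing $\Sigma_l=\{\tau_1,\dots,\tau_s\}$, put
$$w_l=z\tau_1z\tau_2\cdots z\tau_sz.$$
For any $\tau\in\Sigma_l$, consider in $w_l\tau w_l$ the middle letter and the displayed occurrence of $\tau$ in the first copy of $w_l$. For each of these two positions, both the prefix before it and the suffix after it are equivalent to $z$. So the two positions have the same $q$-type.

Now choose $Z$ so that, for every $l$, the branches with $e<0$ spell $w_l$, and so do the branches with $e>0$. The requirements for different $l$ concern disjoint sets of nodes, so they can be met simultaneously.

*The game.* Fix $l$ again. The branches of $G_Z$ spell $w_l\tau w_l$, where $\tau$ is the type of branch $0$. Choose a position $e\ne0$ with the same $q$-type as the middle position. Let $x'=((l,e),0)$ be the root of that branch. It is not adjacent to $s_l$.

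On the vertices whose blocks are in $U$, Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game starting from $x$ and $x'$. She selects a branch by her strategy on the word, and then a vertex by her strategy between two branches of equal type. This strategy preserves blocks and adjacency to the $s_j$ with $j\ne l$.

We extend it to all of $G_Z$. A move $s_j$ with $j\ne l$ is copied. Every other move is declared either *inner* and answered by the strategy above, or *outer* and copied. The distance of a move is that of its block from the block of $x$. Start with $\rho=0$, regarding $x$ and $x'$ as inner. In round $i$, a move is inner if its distance is at most $\rho+2^{q-i}$, and in that case $\rho$ increases by $2^{q-i}$.

After round $i$, inner moves have distance at most $\rho<2^q$, while outer moves have distance greater than $\rho+2^{q-i}$. At the end, an inner and an outer vertex therefore lie in distinct, unlinked blocks. They are non-adjacent, and their order is determined by their blocks. So Duplicator wins. ∎

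*Proof of Theorem 13.* Take $t$ from Lemma 15. Suppose that a finite set $\Psi$ with fewer than $n$ parameters weakly defines a distal cell decomposition for $E$ in $\mathcal C_t$. Let $q$ bound its quantifier rank, take $Z$ from Lemma 16, and put $A=\{s_1,\dots,s_n\}$.

The definition of a cell containing $x$ omits some $s_l$. By Lemma 16, this cell also contains a non-neighbor of $s_l$. So $s_l$ crosses it, a contradiction. Hence $k(t)\ge n$. The asymptotic bound follows because $\log t=O(n\log n)$ and $k$ is non-decreasing. ∎

## 6 Conclusions

In ordered graphs of bounded twin-width, the optimal exponent for the number of cells is $|\bar x|$, regardless of the twin-width. The number of parameters does depend on the width: for the edge relation,
$$\Omega\!\left(\frac{\log t}{\log\log t}\right)\le k(t)\le O(\log^2t).$$

Closing this gap remains open. Lemma 10 gives a logarithmic bound, and the second logarithm comes only from the repeated halving in Lemma 11. We therefore ask whether $k(t)=O(\log t)$. It would also be useful to have an explicit bound on the quantifier rank in Theorem 7.
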